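\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\pt}{\partial}
\newcommand{\rre}{{\mathbb R}}
\newcommand{\F}{{\mathcal F}}

\title[Final state problem with delta potential]{A short solution of the
final state problem for the cubic nonlinear Schr\"odinger equation with
repulsive delta potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent
{\bf Abstract.}
We give a short proof of Segata's theorem that the cubic nonlinear
Schr\"odinger equation with repulsive delta potential has a unique global
solution with a prescribed small asymptotic profile. We use two explicit
operators which intertwine the free and the perturbed evolution, and each
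of which fixes the functions supported on one half line. They carry the
remainder in the free asymptotic formula to the remainder in the perturbed
one. No eigenfunction expansion is needed.

\section{Introduction}\label{sec:intro}

This paper concerns the equation
\begin{equation}\label{NLS}
i\pt_tu+\frac12\pt_x^2u-q\delta u=\lambda|u|^2u,\qquad t,x\in\rre,
\end{equation}
with $q\ge0$, $\lambda\in\rre$ and $\delta$ the Dirac mass at $x=0$. It
models a nonlinear wave meeting a point defect, see
Goodman-Holmes-Weinstein \cite{GHW} and Holmer-Marzuola-Zworski
\cite{HMZ}. In the final state problem one prescribes a profile $u_{ap}$
and looks for a solution that approaches it as $t\to+\infty$.

We first recall earlier work. In one dimension the cubic term is long
range, and the profile must contain a logarithmic phase. For $q=0$ and
small data the problem was solved by Ozawa \cite{O}, and Hayashi-Naumkin
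\cite{HN} lowered the assumptions on the data. Chen-Qiang \cite{CQ}
recently gave another construction for smoother profiles. Large data are
treated by Kawamoto-Mizutani \cite{KM} and Shen-Wu \cite{SW}, again for
$q=0$.

For $q>0$ the final state problem was solved by Segata \cite{S}. The
asymptotics for the initial value problem were then found by
Masaki-Murphy-Segata \cite{MMS}, see also Xie \cite{X}. These three papers
rest on the generalized eigenfunction expansion of
$H_q=-\frac12\pt_x^2+q\delta$. Our purpose is to prove the theorem of
\cite{S} without it.

The profile in \cite{S} is
\[
u_{ap}(t,x)=t^{-1/2}\F_q[\phi_+]\Big(\frac xt\Big)
\exp\Big(\frac{ix^2}{2t}
-i\lambda\Big|\F_q[\phi_+]\Big(\frac xt\Big)\Big|^2\log t
-\frac{i\pi}4\Big),
\]
where $\phi_+$ is the final datum and
\begin{equation}\label{Fq}
\F_q[\phi](\xi)=
\begin{cases}
\displaystyle\F\Big[\phi(x)-q1_-(x)e^{qx}\int_x^{-x}e^{q|y|}\phi(y)dy\Big](\xi),
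&\xi\ge0,\\[3mm]
\displaystyle\F\Big[\phi(x)-q1_+(x)e^{-qx}\int_{-x}^{x}e^{q|y|}\phi(y)dy\Big](\xi),
&\xi<0.
\end{cases}
\end{equation}
Here $\F[\phi](\xi)=(2\pi)^{-1/2}\int e^{-ix\xi}\phi(x)dx$, and $1_+$,
$1_-$ are the indicator functions of $[0,\infty)$, $(-\infty,0)$.

\begin{thm}\label{main}
Let $q\ge0$ and $\lambda\in\rre$. There are $\varepsilon,C>0$, depending
only on $q$ and $\lambda$, for which the following holds. If
$\eta:=\|(1+|x|)\phi_+\|_{L^2}<\varepsilon$, then \eqref{NLS} has a
solution $u\in C(\rre;L^2)\cap L^4_{loc}(\rre;L^\infty)$ such that, for
all $t\ge1$,
\begin{equation}\label{rate}
\|u(t)-u_{ap}(t)\|_{L^2}
+\Big(\int_t^\infty\|u(\tau)-u_{ap}(\tau)\|_{L^\infty}^4d\tau\Big)^{1/4}
\le C\eta\,\frac{1+\log t}{t^{1/2}}.
\end{equation}
It is the only solution in this class for which the left side of
\eqref{rate} is $O(t^{-\alpha})$ as $t\to\infty$ for some $\alpha>1/4$.
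\end{thm}

\begin{rem}
Theorem 1.1 of \cite{S} asserts existence and uniqueness with the bound
$Ct^{-\alpha}$ in \eqref{rate}, where $\alpha\in(1/4,1/2)$ is fixed. It is
therefore contained in Theorem \ref{main}, with one $\varepsilon$ for all
such $\alpha$.
\end{rem}

Let us describe the method. The main step in \cite{S} is an asymptotic
formula for $U(t)=e^{-itH_q}$. It is reached through the Jost functions,
the spectral representation of $U(t)$, the inversion of $\F_q$, and
further identities for $\F_q^{-1}$ computed in an appendix. We replace
all of these by the two operators
\begin{equation}\label{T}
(T_\pm g)(x)=g(x)-q\int_0^\infty e^{-qs}g\big(\mp(|x|+s)\big)ds .
\end{equation}
They are bounded on $L^2$ and $L^\infty$. One integration by parts shows
that they map free solutions to solutions of the linear equation with
potential. Moreover $T_\pm$ does nothing to a function supported in
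$\{\pm x\ge0\}$.

The key observation is that this last property applies to the asymptotic
profile itself. A profile $t^{-1/2}e^{ix^2/2t}\psi(x/t)$ is the sum of
two profiles, each of which stays on its own half line for all $t>0$.
Approximate each by a free wave and apply the corresponding $T_\pm$. The
free waves become waves for $H_q$, while the profiles do not change. Hence
the error for $H_q$ is the image of the two free errors, see \eqref{key}
below. Cutting $\psi$ at the origin costs no $H^1$ regularity when
$\psi(0)=0$, and this holds for our profiles if $q>0$.

The operators $T_\pm$ can be read off from the known propagator of $H_q$,
see Gaveau-Schulman \cite{GS} and \cite[Lemma 2.1]{HMZ}. The splitting of
the data into two half lines is used in \cite{HMZ} to prove Strichartz
estimates. Transferring free estimates by an intertwining operator is also
a familiar use of wave operators, see Duch\^ene-Marzuola-Weinstein
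\cite{DMW}. What we add is the use of $T_\pm$ on the profile. For the
nonlinear step we keep the integral equation of \cite{HN} and \cite{S}. We
solve it directly on $[1,\infty)$ with one Lipschitz estimate in
$L^1_tL^2_x$, so that only the homogeneous Strichartz estimate is needed.
Uniqueness follows from Gronwall's inequality.

We now fix notation. We write $\|\cdot\|_p$ for the norm of $L^p(\rre)$,
$N(u)=\lambda|u|^2u$ and $U_0(t)=e^{-itH_0}$. For an interval $I$, let
$S(I)$ be the Banach space of $v\in C(I;L^2)$ for which
\[
\|v\|_{S(I)}=\sup_{t\in I}\|v(t)\|_2+\|v\|_{L^4(I;L^\infty)}<\infty .
\]
As usual, a solution of \eqref{NLS} on $I$ is a function
$u\in C(I;L^2)\cap L^4_{loc}(I;L^\infty)$ with
\begin{equation}\label{duh}
U(-t)u(t)=U(-s)u(s)-i\int_s^tU(-\tau)N(u(\tau))d\tau,\qquad s,t\in I.
\end{equation}
The constants $C_j$, and those implicit in $\lesssim$, depend only on $q$
and $\lambda$.

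Section 2 treats $T_\pm$ and the Cauchy problem. Section 3 contains the
facts we need about $\F_q$ and the asymptotic formula for $U(t)$. Theorem
\ref{main} is proved in Section 4.

\section{Linear estimates}\label{sec:linear}

We quote two classical results. First, the operator $H_q$, which acts as
$-\frac12\pt_x^2$ on $\rre\setminus\{0\}$ with domain
\[
D(H_q)=\{v\in H^1(\rre)\cap H^2(\rre\setminus\{0\});\
v'(0+)-v'(0-)=2qv(0)\},
\]
is self-adjoint \cite[Theorem I.3.1.1]{AGHH}. Second, the free group
satisfies the Strichartz estimate \cite[Theorem 2.3.3]{C}
\begin{equation}\label{str0}
\|U_0(\cdot)f\|_{S(\rre)}\lesssim\|f\|_2 .
\end{equation}

\begin{prop}\label{pT}
The operators \eqref{T} are bounded on $L^2$ and on $L^\infty$, and for
$g\in L^2$ and $t\in\rre$,
\begin{equation}\label{int}
T_\pm[1_\pm g]=1_\pm g,\qquad U(t)T_\pm g=T_\pm U_0(t)g .
\end{equation}
\end{prop}

\noindent
{\bf Proof of Proposition \ref{pT}.}
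If $q=0$, then $T_\pm=I$. Let $q>0$ and write
\[
(T_\pm g)(x)=g(x)+h(|x|),\qquad
h(r)=-q\int_0^\infty e^{-qs}g(\mp(r+s))ds .
\]
Minkowski's inequality gives $\|h\|_p\le\|g\|_p$, and so
$\|T_\pm g\|_p\le3\|g\|_p$. For $r\ge0$ the integral involves $g$ only on
$\{\pm x<0\}$, which proves the first identity.

Let $g\in H^2$. Then $h\in H^2$, and an integration by parts in $s$ gives
$h'(0)=q(g(0)+h(0))$. Thus $v=T_\pm g$ belongs to
$H^1(\rre)\cap H^2(\rre\setminus\{0\})$ and
\[
v'(0+)-v'(0-)=2h'(0)=2qv(0).
\]
Away from the origin $v''=T_\pm[g'']$. Hence $T_\pm g\in D(H_q)$ and
$H_qT_\pm g=T_\pm H_0g$. Applying this to $U_0(t)g\in H^2$, we find that
$U(-t)T_\pm U_0(t)g$ has zero time derivative. This is the second identity
for $g\in H^2$, and it extends to $L^2$ by density.
$\qquad\qed$

\vskip3mm

The Strichartz estimate for $U(t)$, known from \cite{HMZ}, follows at
once.

\begin{lem}\label{lS}
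For any interval $I$ and any $s\in I\cup\{\sup I\}$,
\[
\|U(\cdot)f\|_{S(\rre)}\lesssim\|f\|_2,\qquad
\Big\|\int_s^tU(t-\tau)F(\tau)d\tau\Big\|_{S(I)}\lesssim\|F\|_{L^1(I;L^2)} .
\]
\end{lem}

\noindent
{\bf Proof of Lemma \ref{lS}.}
By \eqref{int}, $U(t)f=\sum_\pm T_\pm U_0(t)[1_\pm f]$. So the first bound
follows from \eqref{str0}. The second follows from the first and
Minkowski's inequality in $\tau$.
$\qquad\qed$

\vskip3mm

The only estimate we use for differences of the nonlinear term is
\begin{equation}\label{lip}
\|N(u_1)-N(u_2)\|_2\lesssim
(\|u_1\|_\infty^2+\|u_2\|_\infty^2)\|u_1-u_2\|_2 .
\end{equation}
It gives the following small data case of the standard $L^2$ theory, cf.\
Tsutsumi \cite{T}.

\begin{lem}\label{lC}
If $\|f\|_2$ is sufficiently small, then \eqref{NLS} has a solution on
$(-\infty,1]$ with $u(1)=f$.
\end{lem}

\noindent
{\bf Proof of Lemma \ref{lC}.}
Let $I=[0,1]$. By \eqref{lip} and the Cauchy-Schwarz inequality in time,
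\[
\|N(u_1)-N(u_2)\|_{L^1(I;L^2)}\lesssim
(\|u_1\|_{S(I)}^2+\|u_2\|_{S(I)}^2)\|u_1-u_2\|_{S(I)} .
\]
By Lemma \ref{lS}, the map
$u\mapsto U(t-1)f-i\int_1^tU(t-\tau)N(u)d\tau$ is then a contraction of a
ball in $S(I)$ whose radius is a fixed multiple of $\|f\|_2$. Its fixed
point satisfies \eqref{duh}. Hence $U(-t)u(t)$ is absolutely continuous in
$L^2$, and
$\frac d{dt}\|u\|_2^2=2\,\mathrm{Im}\int N(u)\bar u\,dx=0$ a.e. Thus
$\|u(0)\|_2=\|f\|_2$, and the step can be repeated on $[-1,0]$, $[-2,-1]$,
and so on.
$\qquad\qed$

\section{Distorted Fourier Transform}\label{sec:dist}

The transform $\F_q$ enters our proof only through the next lemma, cf.\
\cite[Section 4]{S} and \cite[Section 2]{MMS}.

\begin{lem}\label{lW}
If $(1+|x|)\phi\in L^2$, then
$\|\F_q[\phi]\|_{H^1}\lesssim\|(1+|x|)\phi\|_2$. If also $q>0$, then
$\F_q[\phi](0)=0$.
\end{lem}

\noindent
{\bf Proof of Lemma \ref{lW}.}
For $q=0$ this is Plancherel's theorem. Let $q>0$. Since $\phi\in L^1$, we
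may integrate first in $x$ in \eqref{Fq}. The range is $x<-|y|$ if
$\xi\ge0$, and $x>|y|$ if $\xi<0$. In both cases we get
\begin{equation}\label{ker}
\F_q[\phi](\xi)=\F[\phi](\xi)-\frac q{q-i|\xi|}G(|\xi|),\qquad
G(k)=\frac1{\sqrt{2\pi}}\int_\rre e^{ik|y|}\phi(y)dy .
\end{equation}
The function $G$ is the inverse Fourier transform of
$1_+(y)(\phi(y)+\phi(-y))$, so $\|G\|_{H^1}\lesssim\|(1+|x|)\phi\|_2$. The
factor $q/(q-i|\xi|)$ is bounded and Lipschitz, and the $H^1$ bound
follows. Finally, $G(0)=\F[\phi](0)$.
$\qquad\qed$

\vskip3mm

For $t>0$ we define three bounded operators on $L^2$:
\begin{gather*}
(E(t)\psi)(x)=t^{-1/2}e^{\frac{ix^2}{2t}-\frac{i\pi}4}\psi\Big(\frac xt\Big),
\qquad
\Omega\psi=\sum_\pm T_\pm\F^{-1}[1_\pm\psi],\\
R(t)=U(t)\Omega-E(t).
\end{gather*}
The operator $\Omega$ takes the place of $\F_q^{-1}$ in \cite{S}. We need
neither its invertibility nor any relation between $\Omega$ and $\F_q$.

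\begin{prop}\label{pR}
Let $\psi\in H^1$, and assume $\psi(0)=0$ if $q>0$. Then for $t>0$,
\begin{equation}\label{R}
\|R(t)\psi\|_2\lesssim t^{-1/2}\|\psi'\|_2,\qquad
\|R(t)\psi\|_\infty\lesssim t^{-3/4}\|\psi'\|_2 .
\end{equation}
\end{prop}

\noindent
{\bf Proof of Proposition \ref{pR}.}
For $q=0$ the operator $R(t)$ is $R_0(t)=U_0(t)\F^{-1}-E(t)$, and the
argument is classical. Expanding the square in the kernel
$(2\pi it)^{-1/2}e^{i(x-y)^2/2t}$ of $U_0(t)$ gives
\[
R_0(t)\psi=E(t)h,\qquad h=\F\big[(e^{iy^2/2t}-1)\F^{-1}[\psi](y)\big].
\]
Since $|e^{iy^2/2t}-1|\le\min\{2,t^{-1/2}|y|\}$, we have
$\|h\|_2\le t^{-1/2}\|\psi'\|_2$ and $\|h'\|_2\le2\|\psi'\|_2$. Now
\eqref{R} follows from $\|E(t)h\|_2=\|h\|_2$ and
\[
\|E(t)h\|_\infty=t^{-1/2}\|h\|_\infty\le t^{-1/2}\|h\|_2^{1/2}\|h'\|_2^{1/2}.
\]

Let $q>0$. As $E(t)$ commutes with $1_\pm$, the two identities \eqref{int}
give
\[
E(t)\psi=\sum_\pm T_\pm E(t)[1_\pm\psi],\qquad
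U(t)\Omega\psi=\sum_\pm T_\pm U_0(t)\F^{-1}[1_\pm\psi].
\]
Subtracting, we obtain
\begin{equation}\label{key}
R(t)\psi=T_+R_0(t)[1_+\psi]+T_-R_0(t)[1_-\psi].
\end{equation}
Because $\psi(0)=0$, the functions $1_\pm\psi$ lie in $H^1$ and have
derivatives $1_\pm\psi'$. So \eqref{R} follows from the free case and the
boundedness of $T_\pm$.
$\qquad\qed$

\section{Construction of Modified Wave Operators}\label{sec:wave}

We turn to the proof of Theorem \ref{main}. Assume $\eta<\varepsilon\le1$,
and for $t\ge1$ put
\[
W=\F_q[\phi_+],\qquad w(t)=We^{-i\lambda|W|^2\log t},\qquad
\rho(t)=t^{-1/2}(1+\log t).
\]
By Lemma \ref{lW}, $\|W\|_\infty\le\|W\|_{H^1}\lesssim\eta$. Hence
$w\in C^1([1,\infty);L^2)$ and
\begin{equation}\label{ode}
u_{ap}=E(t)w,\qquad i\pt_tw=t^{-1}N(w),\qquad N(u_{ap})=t^{-1}E(t)N(w).
\end{equation}
The chain rule gives
$\|\pt_\xi w\|_2+\|\pt_\xi N(w)\|_2\lesssim\eta(1+\log t)$. If $q>0$, both
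$w$ and $N(w)$ vanish at $\xi=0$. So Proposition \ref{pR} yields
\begin{equation}\label{err}
\|R(t)w(t)\|_2+t^{1/4}\|R(t)w(t)\|_\infty+\|R(t)N(w(t))\|_2
\lesssim\eta\rho(t).
\end{equation}
Also $\|u_{ap}(t)\|_\infty\lesssim\eta t^{-1/2}$. By the Cauchy-Schwarz
inequality, for $s\ge1$ and $v\in L^4(s,\infty;L^\infty)$,
\begin{equation}\label{dyad}
\int_s^{2s}\|u_{ap}+v\|_\infty^2d\tau
\lesssim\eta^2+s^{1/2}\|v\|_{L^4(s,\infty;L^\infty)}^2 .
\end{equation}

\vskip2mm
\noindent
{\bf Existence.}
Let $X$ be the Banach space of $v\in S([1,\infty))$ with
\[
\|v\|_X=\sup_{t\ge1}\rho(t)^{-1}\|v\|_{S([t,\infty))}<\infty,
\]
and define
\begin{equation}\label{Phi}
\begin{split}
\Phi[v](t)=R(t)w(t)
&-i\int_t^\infty U(t-\tau)R(\tau)N(w(\tau))\frac{d\tau}\tau\\
&+i\int_t^\infty U(t-\tau)\{N(u_{ap}+v)-N(u_{ap})\}(\tau)d\tau .
\end{split}
\end{equation}
Note that $\rho(\sigma t)\le\rho(\sigma)\rho(t)$ for $\sigma,t\ge1$.
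Substituting $\tau=\sigma t$, we see that
\[
\sup_{\tau\ge t}\rho(\tau)
+\Big(\int_t^\infty\rho(\tau)^4\frac{d\tau}\tau\Big)^{1/4}
+\int_t^\infty\rho(\tau)\frac{d\tau}\tau\lesssim\rho(t).
\]
Thus \eqref{err} and Lemma \ref{lS} give $\|\Phi[0]\|_X\le C_0\eta$.

Let $v_1,v_2$ lie in the ball $B=\{\|v\|_X\le2C_0\eta\}$. Since
$s^{1/2}\rho(s)^2$ is bounded, the right side of \eqref{dyad} is
$\lesssim\eta^2$ for $v=v_1,v_2$. By \eqref{lip},
\[
\int_s^{2s}\|N(u_{ap}+v_1)-N(u_{ap}+v_2)\|_2d\tau
\lesssim\eta^2\rho(s)\|v_1-v_2\|_X .
\]
Sum this over $s=2^kt$, $k\ge0$, and use
$\sum_k\rho(2^kt)\le\rho(t)\sum_k\rho(2^k)\lesssim\rho(t)$. Lemma \ref{lS}
then gives
\[
\|\Phi[v_1]-\Phi[v_2]\|_X\le C_1\eta^2\|v_1-v_2\|_X .
\]
If $C_1\varepsilon^2\le1/2$, then $\Phi$ maps $B$ into itself and is a
contraction. Let $v\in B$ be its fixed point. The function $u=u_{ap}+v$
satisfies \eqref{rate}.

We check that $u$ is a solution. By \eqref{ode} and the definition of $R$,
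\[
u_{ap}+R(t)w=U(t)\Omega w,\qquad
N(u_{ap})+t^{-1}R(t)N(w)=iU(t)\Omega\,\pt_tw .
\]
The equation $v=\Phi[v]$ therefore reads
\[
U(-t)u(t)=\Omega w(t)
+\int_t^\infty\{iU(-\tau)N(u(\tau))+\Omega\,\pt_\tau w(\tau)\}d\tau .
\]
When we subtract this identity at two times $s,t\ge1$, the terms
containing $w$ cancel and \eqref{duh} remains. Finally
$\|u(1)\|_2\le\|W\|_2+\|v(1)\|_2\lesssim\eta$. For small $\varepsilon$,
Lemma \ref{lC} continues $u$ to a solution on $\rre$.

\vskip2mm
\noindent
{\bf Uniqueness.}
Let $u_1,u_2$ be global solutions for which the left side of \eqref{rate}
is $O(t^{-\alpha})$, where $\alpha>1/4$. Put
\[
d(t)=\|u_1(t)-u_2(t)\|_2,\qquad
b(t)=\|u_1(t)\|_\infty^2+\|u_2(t)\|_\infty^2 .
\]
Then $b\in L^1_{loc}(\rre)$. Fix $t\in\rre$. For $2^n\ge t$, \eqref{duh}
and \eqref{lip} give $d(t)\le d(2^n)+C_2\int_t^{2^n}b\,d\;d\tau$, and the
same holds with $t$ replaced by any point of $[t,2^n]$. By Gronwall's
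inequality,
\[
d(t)\le d(2^n)\exp\Big(C_2\int_t^{2^n}b(\tau)d\tau\Big).
\]
Apply \eqref{dyad} with $v=u_j-u_{ap}$ and $s=2^k$, $0\le k<n$. Since
$\sum_k2^{k(1/2-2\alpha)}<\infty$, we obtain
\[
\int_t^{2^n}b(\tau)d\tau\le C_3\eta^2n+K,
\]
where $K$ depends on $t,u_1,u_2$ but not on $n$. We also require of
$\varepsilon$ that $C_2C_3\varepsilon^2\le\frac14\log2$. As
$d(2^n)=O(2^{-\alpha n})$, it follows that
\[
d(t)\le e^{C_2K}2^{n/4}d(2^n)\longrightarrow0\qquad(n\to\infty).
\]
Hence $u_1(t)=u_2(t)$ for every $t\in\rre$, and Theorem \ref{main} is
proved.
$\qquad\qed$

\end{document}
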